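# Sharp coupling thresholds for flocking with short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morales, Peszek and Tadmor proved that a chain-connected crowd with short-range alignment flocks once the coupling exceeds a threshold of order $n/m^3$. Here $n$ is the chain length and $m$ is the minimal local mass. We lower the threshold to $n/m^2$ and prove that this order is optimal in every dimension $d\ge2$, even among global smooth solutions. For agents of individual mass at least $m$ we lower it further to $\sqrt n/m^2$, and prove this optimal as $m\to0$ for $d\ge3$. Both lower bounds hold for every smooth, nonincreasing, compactly supported kernel.

## 1. Setting and results

Let $\phi:[0,\infty)\to[0,\infty)$ be Borel, with $\phi\ge1$ on $[0,R]$. On $\mathbb R^d$ or $\mathbb T^d$ consider

$$
\dot X(t,a)=V(t,a),\qquad \dot V(t,a)=\kappa\int\phi(|X(a)-X(b)|)\,\big(V(b)-V(a)\big)\,d\mu(b).\tag{1}
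$$

The labels lie in a compact metric space carrying a probability measure $\mu$ of full support, and $X,V,\dot V$ are continuous. This covers:

- strong solutions of the Euler alignment system, with $\mu=\rho_0$, $X$ the flow map and $V=u\circ X$;
- the Cucker–Smale system, with $\mu=\sum m_i\delta_i$;
- the characteristics of the kinetic Cucker–Smale equation.

Put

$$
U(t)=\max_{a,b}|V(a)-V(b)|,\qquad W(t)^2=\iint|V(a)-V(b)|^2d\mu\, d\mu .
$$

These are $|\delta u|_\infty$ and $|\delta u|_2^2$ in [1]. We have $W\le U$, the convex hull of the velocities is nonincreasing, and

$$
\tfrac12(W^2)'=-\kappa\iint\phi\,|V(a)-V(b)|^2d\mu\,d\mu .\tag{2}
$$

For singular $\phi$, the integral in (1) may be a principal value and (2) is part of the notion of solution, as in [1]. The upper bounds use only (2), and (1) at extremal labels, where the integrand has a sign.

Fix $\ell>0$ and $0\le 2s\le\ell$ with $\sigma:=R-\ell-2s>0$. Let $S_0$ be the set of initial positions.

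**(H)** Any two points of $S_0$ are joined by a chain in $S_0$ with at most $n$ steps ($n\ge1$), each of length at most $\ell$. Every set $B(a)=\{b:|X(0,a)-X(0,b)|\le s\}$ has mass at least $m>0$.

The hypotheses of [1] at scale $r\le R/6$ imply (H) with $\ell=2r$ and $s=r$. Conversely, (H) with $\ell=r$ and $s=r/300$ implies them. In each direction $n$ changes by at most one.

### Previous results

Morales, Peszek and Tadmor [1] proved flocking for

$$
\kappa r\gtrsim \frac{U(0)}m+\frac{n\,W(0)}{m^3},
$$

with decay rate of order $\kappa m^2/n$ and a prefactor of order $1/m$. For $N$ equal agents their threshold is $\kappa r\gtrsim N^4W(0)$.

For agents, criteria linear in the spectral gap $\lambda$ of the initial graph go back to Martin and Girard [2]; see also [3]. In our normalization that argument requires $\kappa\sigma\gtrsim W(0)/(\lambda\sqrt m)$, which is of order $N^{7/2}W(0)$ for a path.

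The later short-range criteria in [4, 5] assume connectivity, thickness or a spectral gap along the whole evolution. Random initial data are treated in [6], and agents on a line in [7]. I know of no earlier improvement of the hydrodynamic threshold under the hypotheses of [1], and of no matching lower bound.

### New results

**Theorem 1.** Assume (H) and

$$
\kappa\sigma>\frac{U(0)}m+\frac{3n\,W(0)}{m^2}.\tag{3}
$$

Then every global solution of (1) satisfies $\int_0^\infty U\,dt<\sigma$ and

$$
U(t)\le U(0)\exp\Big(1-\frac{\kappa m^2}{4n}\,t\Big).\tag{4}
$$

This gains a factor $m$ in the main term of the threshold, and the prefactor in (4) is absolute. For Lipschitz kernels, Corollary 7 also proves that a strong solution exists.

Next consider $N\ge2$ agents of masses $m_i\ge m$, and take $s=0$. Join two agents by an edge if their initial distance is at most $\ell$. Then (H) says that this graph has diameter at most $n$. Let $\mathcal D(f)=\sum_{\rm edges}m_im_j|f_i-f_j|^2$, and let $\lambda,\varrho$ be the best constants in

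$$
\lambda\sum m_i|f_i-\bar f|^2\le\mathcal D(f),\qquad \max_{\rm edges}|f_i-f_j|^2\le\varrho\,\mathcal D(f),\qquad \bar f=\sum m_if_i .
$$

**Theorem 2.** For such agents, (4) holds whenever $\kappa\sigma>\sqrt{\varrho/(2\lambda)}\,W(0)$. Moreover,

$$
\sqrt{\frac{\varrho}{2\lambda}}\le\min\Big\{\frac{\sqrt n}{2m^2},\ \frac1{\lambda\sqrt m}\Big\}.
$$

In particular, $\kappa(R-\ell)>\frac12N^{5/2}W(0)$ suffices for $N$ equal agents.

For the lower bounds we work in $\mathbb R^d$, normalize the interaction range to $1$, and fix any kernel satisfying the following condition.

**(K)** The function $x\mapsto\phi(|x|)$ is smooth, $\phi$ is nonincreasing, $\phi\ge1$ on $[0,R]$, and $\{\phi>0\}=[0,1)$.

Unless stated otherwise, the positive constants $c,C,n_0$ depend only on $\phi,R,\ell,s$.

**Theorem 3 (Theorem 1 is sharp).** Let $d\ge2$, $s>0$, and assume (K). For every $n\ge n_0$ and every $0<m\le c/n$, there are a coupling $\kappa$ and a global solution of the Euler alignment system such that:

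- $\rho_0\in C_c^\infty$, and $u$ is smooth on $\operatorname{supp}\rho$ for all time;
- (H) holds and $\kappa\ge c\,n\,U(0)/m^2$;
- $\inf_tW(t)>0$.

Up to the constant, $m\le c/n$ is the whole relevant range, since a shortest chain has at most $2/m$ steps.

**Theorem 4 (Theorem 2 is sharp).** Let $d\ge3$, $s=0$, and assume (K). For every $n\ge n_0$ and every $0<m\le m_0(n)$, there are a coupling $\kappa$ and a finite system of agents of masses at least $m$ satisfying (H), with

$$
\kappa\ge c\sqrt n\,U(0)/m^2,\qquad \inf_tW(t)>0 .
$$

If $m=1/N$, one can take $N$ equal agents, with coinciding positions allowed.

Consequently, no condition $\kappa\ge CN^2U(0)$ suffices for $N$ equal agents when $d\ge3$. When $N$ is the only parameter, the optimal exponent therefore lies in $[2,5/2]$; I do not determine it. No sharpness is claimed in lower dimensions than those stated.

## 2. The upper bounds

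We use the chain averages and the maximum principle of [1]. The gain comes from comparing local averages with the *dissipation* rather than the energy. We then integrate the square root of the dissipation in time, as in Łojasiewicz's length estimate for gradient flows.

Call two labels *near* if their initial distance is at most $\ell+2s$.

**Lemma 5.** Assume (H), and suppose that near labels stay within distance $R$ on $[0,\tau)$. Then for $t<\tau$,

$$
\int_t^\tau U\le\frac{U(t)}{\kappa m}+\frac{3nW(t)}{\kappa m^2}.\tag{5}
$$

If $\tau=\infty$, then (4) holds.

*Proof.* Let $\bar V(a)$ be the mean of $V$ over $B(a)$, and set

$$
D=\iint_{\rm near}|V(a)-V(b)|^2d\mu\,d\mu,\qquad \Theta=\frac{\sqrt{nD}}m,\qquad\omega=\frac{\kappa m^2}{n}.
$$

Join the initial positions of $a$ and $b$ by a shortest chain. Let $B_0,\dots,B_k$, $k\le n$, be the corresponding sets of labels, and $\bar V_j$ their mean velocities. Nonconsecutive points of a shortest chain are more than $\ell\ge2s$ apart. Hence the even-indexed $B_j$ are pairwise disjoint, and so are the odd-indexed ones.

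Write the product of $B_j$ and $B_{j+1}$ with the even factor first. These $k$ products are disjoint, consist of near pairs, and each has measure at least $m^2$. Jensen's inequality gives $\sum_j|\bar V_j-\bar V_{j+1}|^2\le D/m^2$. Therefore

$$
|\bar V(a)-\bar V(b)|\le\Theta .\tag{6}
$$

Also $\int|V-\bar V|^2d\mu\le D/m\le\Theta^2$, so $W\le3\Theta$. By (2), $WW'\le-\kappa D=-\omega\Theta^2$. Thus $W'\le-\omega\Theta/3$ while $W>0$. Since $\Theta=0$ once $W=0$,

$$
\int_t^\tau\Theta\le 3W(t)/\omega.\tag{7}
$$

For a unit vector $e$, let $U_e=\max e\cdot V-\min e\cdot V$. At a maximizing label $a$, the $e$-component of the integrand in (1) is nonpositive. Keeping only $B(a)$ gives

$$
e\cdot\dot V(a)\le\kappa m\,e\cdot(\bar V(a)-V(a)).
$$

The reverse inequality holds at a minimizing label. By (6), $U_e'\le-\kappa mU_e+\kappa m\Theta$ almost everywhere. Integrating and taking the supremum over $e$ gives

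$$
U(t')\le e^{-\kappa m(t'-t)}U(t)+\kappa m\int_t^{t'}e^{-\kappa m(t'-z)}\Theta(z)\,dz .
$$

Integrating in $t'$ and using (7) proves (5).

If $\tau=\infty$, then (5) shows that $F(t)=\int_t^\infty U$ satisfies $F\le4U/\omega=-4F'/\omega$. So $F(t)\le(4/\omega)U(0)e^{-\omega t/4}$. As $U$ is nonincreasing, $(4/\omega)U(t)\le F(t-4/\omega)$ for $t\ge4/\omega$. This gives (4), which is trivial for smaller $t$. ∎

*Proof of Theorem 1.* Let $\tau=\sup\{t:\int_0^tU\le\sigma\}$. Near labels stay within $R$ on $[0,\tau)$. By (3) and (5), $\int_0^\tau U<\sigma$. Hence $\tau=\infty$, and Lemma 5 gives (4). ∎

*Proof of Theorem 2.* While all edges have length at most $R$, (2) and $\mathcal D(v)\ge\lambda W^2/2$ give

$$
WW'\le-2\kappa\mathcal D(v)\le-\kappa W\sqrt{2\lambda\mathcal D(v)} .
$$

So on each edge

$$
\int|v_i-v_j|\,dt\le\sqrt\varrho\int\sqrt{\mathcal D(v)}\,dt\le\frac{W(0)}\kappa\sqrt{\frac\varrho{2\lambda}}<\sigma .
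$$

No edge ever reaches length $R$, and Lemma 5 gives (4).

Clearly $\varrho\le m^{-2}$ and $\varrho\le2/(m\lambda)$. Cauchy–Schwarz along paths gives $|f_i-f_j|^2\le n\mathcal D(f)/m^2$ for all $i,j$, so $\lambda\ge2m^2/n$. These inequalities give the stated bound. ∎

## 3. Two tools

From now on the ambient space is $\mathbb R^d$ and $\phi$ is bounded and Lipschitz. By Picard iteration and the maximum principle, (1) has a unique global solution. On bounded time intervals it depends continuously on the data and the masses.

**Splitting.** Assume (K). Call a configuration *split* if the labels are partitioned into nonempty compact sets $A_\pm$ such that, for some unit vector $e$,

$$
\min_{A_+}e\cdot X>1+\max_{A_-}e\cdot X,\qquad\min_{A_+}e\cdot V>\max_{A_-}e\cdot V .
$$

By the maximum principle for each group, the groups never interact again and their velocity gap persists. Thus $\inf_t W>0$. Being split at a given time is stable under small perturbations.

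**Non-crossing.** The next lemma is a two-point form of the usual Riccati argument; compare [9] and the large-coupling result of [10].

**Lemma 6.** For labels $a,b$ let $Z=X(a)-X(b)$ and $q=Z\cdot\dot Z/|Z|^2$. Suppose that

$$
\gamma(t):=\kappa\int\phi(|X(a)-X(a')|)\,d\mu(a')\ge\gamma_0>0\quad\text{for }t\ge t_0 .
$$

Suppose also that $\gamma_0^2>4\kappa\operatorname{Lip}(\phi)U(t_0)$, $Z(t_0)\neq0$ and $q(t_0)>-\gamma_0/2$. Then $|Z(t)|\ge e^{-\gamma_0(t-t_0)/2}|Z(t_0)|$ for $t\ge t_0$.

*Proof.* Subtracting the two equations gives $|\ddot Z+\gamma\dot Z|\le\kappa\operatorname{Lip}(\phi)U|Z|$. Hence

$$
q'\ge-q^2-\gamma q-\kappa\operatorname{Lip}(\phi)U(t_0).
$$

The right side is positive at $q=-\gamma_0/2$. So $q=(\log|Z|)'$ stays above that value. ∎

**Corollary 7.** Let $u_0$ be Lipschitz on $S_0$. Assume (H), (3), $\kappa m^2>4\operatorname{Lip}(\phi)U(0)$ and $\kappa m>2\operatorname{Lip}(u_0)$. Then the Euler alignment system has a global solution with $u(t)$ Lipschitz on $\operatorname{supp}\rho(t)$, and it satisfies (4).

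*Proof.* By Theorem 1, Lemma 6 applies to all pairs with $\gamma_0=\kappa m$. So $X(t,\cdot)$ has a Lipschitz inverse. Gronwall's inequality for $Z$ shows that $X(t,\cdot)$ and $V(t,\cdot)$ are Lipschitz. Set $\rho=X_\#\rho_0$ and $u=V\circ X^{-1}$. ∎

## 4. Proof of Theorem 3

We build a U-shaped chain whose two heavy ends move apart. The chain never breaks, but a very small mass between its ends loses contact with both and escapes.

Set $\kappa=n/(\Lambda m^2)$. The constant $\Lambda$ is fixed in Step 2. After that, $n$ is taken large and $nm$ small in terms of $\Lambda$.

**The chain.** Fix an integer $p$ with $h:=1/p\le\ell/4$, and let $k=\lfloor(n-p-1)/2\rfloor$. In the $(x_1,x_2)$-plane place atoms at the following points:

- a left column $(0,-jh)$, $0\le j\le k$;
- a right column $(1,-jh)$, $0\le j\le k$;
- a bottom row $(ih,-kh)$, $0<i<p$.

They form a path with $2k+p\le n-1$ *links* of length $h$. The top left atom has mass $\theta$, the top right atom has mass $M$, and all others have mass $m$.

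Let $h_b$ be the depth of atom $b$, and put

$$
I_b(z)=\int_z^\infty\phi\Big(\sqrt{t^2+h_b^2}\Big)dt,\qquad \xi=s/2.
$$

Determine $\theta$ and $M$ by requiring total mass $1$ and

$$
\sum_{\rm left}m_bI_b(\xi)=\sum_{\rm right}m_bI_b(1-\xi).\tag{8}
$$

As $nm\to0$, $\theta$ tends to $\int_{1-\xi}^1\phi\big/\big(\int_\xi^1\phi+\int_{1-\xi}^1\phi\big)\in(0,\frac12)$. So we may assume $c\le\theta\le M$ and $\theta+M\ge\frac12$.

Give the top left atom velocity $-e_1$, the top right atom velocity $(\theta/M)e_1$, and all others velocity zero. The total momentum is zero, all motion is parallel to $e_1$, and all speeds stay at most $1$.

Let $y_a$ and $v_a=\dot y_a$ be the scalar displacements and velocities. Write $y_-,y_+$ for the displacements of the top left and top right atoms, and $g=y_+-y_-$.

As for one-dimensional and unidirectional flows [7, 8], the equations can be integrated once. Define

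$$
J_{ab}=\kappa m_am_b\int_0^{y_a-y_b}\phi(|x_a(0)-x_b(0)+ze_1|)\,dz .
$$

Then $J_{ab}=-J_{ba}$, $J_{ab}(y_a-y_b)\ge0$, and $m_a(v_a(0)-v_a)=\sum_bJ_{ab}$. Hence, for any numbers $\zeta_a$,

$$
\sum_am_a(v_a(0)-v_a(t))\zeta_a=\sum_{\{a,b\}}J_{ab}(\zeta_a-\zeta_b).\tag{9}
$$

**Step 1: the chain aligns.** Consider a link with $y_a>y_b$, and let $\zeta$ be the indicator of $\{y\ge y_a\}$. All terms on the right of (9) are nonnegative, so $J_{ab}\le2$. On the other hand, $J_{ab}\ge(n/\Lambda)\min(y_a-y_b,R/4)$. For large $n$, the relative displacement $\Delta$ of each link therefore satisfies

$$
|\Delta|\le2\Lambda/n<R/4 .\tag{10}
$$

Links stay shorter than $R/2$. Lemma 5, with $(\ell,s)$ replaced by $(h,0)$, shows that $v_a\to0$ and that $y_a$ converges. Since $\sum m_ay_a=0$, (10) also gives $|y_a|\le2\Lambda$.

**Step 2: the ends separate.** Take $\zeta=v(t)$ in (9). The left side is $\theta g'-\sum m_av_a^2$. The right side is the time derivative of a nonnegative function of $y$ that vanishes at $y=0$. Hence $g(t)\ge0$ for all $t$.

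Now pass to $t=\infty$ in (9). The choice $\zeta=y$ gives

$$
\theta g(\infty)\ge\frac n\Lambda\sum_{\rm links}\Delta^2.\tag{11}
$$

Next choose $\zeta=0$ off the right column. On that column let $\zeta=1$ for $j\le p$, let $\zeta=0$ for $j\ge k-p$, and interpolate linearly. The left side of (9) equals $\theta$.

Pairs involving the bottom row contribute nothing. If $a$ is in the right column and $b$ in the left, then $J_{ab}\le0$, because $\phi$ vanishes on $[1,\infty)$. The remaining nonzero terms involve two atoms of mass $m$ in the right column, fewer than $p$ links apart, with $|\zeta_a-\zeta_b|\le C/n$. By (11),

$$
\theta\le\frac C\Lambda\sum_{\rm links}|\Delta|\le\frac C\Lambda\Big(n\sum_{\rm links}\Delta^2\Big)^{1/2}\le C\Big(\frac{\theta g(\infty)}\Lambda\Big)^{1/2}.
$$

Thus $\theta g(\infty)\ge c\Lambda$. Fix $\Lambda$ so that $c\Lambda\ge6$, and choose $T$ with $\theta g(t)\ge5$ for $t\ge T$.

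Take $nm\le1/(8\Lambda)$. Then $|My_++\theta y_-|\le2\Lambda nm\le\frac14$. It follows that $y_+\ge\theta g-\frac12$ and $y_-\le\frac12-\theta g$. By (10), for large $n$, the atoms of depth at most $2$ satisfy at all times

$$
x_1\le1-\theta g(t)\ \text{ on the left},\qquad x_1\ge\theta g(t)\ \text{ on the right}.\tag{12}
$$

So for $t\ge T$ the region $\mathcal U=\{-3<x_1<4,\ x_2>-1\}$ is out of range of every atom.

**Step 3: a test particle escapes.** Start a massless particle at $(\xi,0)$ with velocity $(\nu,\delta)$. If $\delta=0$, it stays on the $x_1$-axis. Writing $x$ and $x_b$ for first coordinates, we then have

$$
\dot x=\nu+\kappa\sum_{\rm left}m_bI_b(x-x_b)-\kappa\sum_{\rm right}m_bI_b(x_b-x).\tag{13}
$$

Indeed, the two sides have the same time derivative, and they agree initially by (8).

Let $\nu=0$. By (12) and $g\ge0$, we have $\dot x\le0$ when $x\ge2$ and $\dot x\ge0$ when $x\le-1$. So $x(T)\in[-1,2]$.

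For $\delta=0$ and $|\nu|\le\nu_0$ with $\nu_0$ small, the particle is therefore in $\mathcal U$ at time $T$, and (13) gives $\dot x(T)=\nu$. By continuity and the intermediate value theorem, for every small $\delta>0$ there is $|\nu|<\nu_0$ for which the particle is in $\mathcal U$ at time $T$ with first velocity component zero.

Its second velocity component is then $\delta\exp(-\int_0^T\gamma)>0$, where $\gamma=\kappa\sum m_b\phi$ along its path. From time $T$ on it moves up through $\mathcal U$ at constant speed.

**Step 4: nearby test particles do not focus.** Perturb the initial position and velocity of the test particle by the same vector $z\in\mathbb R^d$. Let $F(t)$ be the derivative of its position in $z$ at $z=0$. In vector notation,

$$
\ddot F=-\gamma\dot F+KF,\qquad F(0)=\dot F(0)=\mathrm{Id},\qquad K=\kappa\sum_bm_b(v_b-\dot x)\otimes\nabla_x\phi(|x-x_b|).
$$

For $\nu=\delta=0$, only the first row of $K$ is nonzero, and $K_{11}=-\dot\gamma$. So $F$ is upper triangular, with

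$$
\dot F_{11}+\gamma F_{11}=1+\gamma(0),\qquad \dot F_{jj}=e^{-\int_0^t\gamma}\quad(j\ge2).
$$

Thus $F$ is invertible on $[0,T]$. Since $\gamma(T)=0$, the eigenvalues of $G=\dot F(T)F(T)^{-1}$ have positive real parts. Both properties persist for the escaping particle when $\nu_0$ and $\delta$ are small.

For that particle, $F(t)=(\mathrm{Id}+(t-T)G)F(T)$ for $t\ge T$. Hence $F(t)$ is always invertible, and $t\dot FF^{-1}\to\mathrm{Id}$.

**Step 5: a global smooth solution.** Choose $T'$ so large that at time $T'$:

- the test particle has $x_2>1$;
- the symmetric part of $\dot FF^{-1}$ is positive definite;
- the chain satisfies (3) with $(\ell,s)$ replaced by $(3R/5,R/10)$.

Give the test particle a small mass $\varepsilon>0$, taken from $M$. The three properties and the invertibility of $F$ on $[0,T']$ persist. The configuration at $T'$ is split in the direction $e_2$.

Now spread each atom into a smooth bump supported on a ball of radius $\eta\ll\varepsilon$. Keep the initial velocity constant on each chain ball. On the test ball, give the point at offset $z$ the velocity $(\nu,\delta)+z$.

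For small $\eta$ we have $U(0)\le3$, and (H) holds. Indeed, since $\xi=s/2$, every point of the test ball is within $s$ of the whole top left ball. The solution of (1) is still split at $T'$, so $\inf W>0$. Also $\kappa\ge nU(0)/(3\Lambda m^2)$.

It remains to show that characteristics never cross. On $[0,T']$, each ball has diameter and velocity diameter $O(\eta)$, with constants independent of $\eta$. After $T'$, apply Theorem 1 separately to the chain and to the test ball, normalizing their masses. For the test ball use $n=m=1$ and coupling $\kappa\varepsilon$. It follows that every ball has diameter less than $R$ for all time.

Suppose first that $a$ lies in a chain ball and $b\ne a$ is arbitrary. Lemma 6 applies with $t_0=0$ and $\gamma_0=\kappa m$, because $|q(0)|\le C$ and $\kappa m\ge\kappa m^2=n/\Lambda$ is large.

Suppose next that both labels lie in the test ball. The force field and its derivatives converge as $\eta\to0$. Hence $Z(t)=F(t)Z(0)+o(|Z(0)|)$ in $C^1[0,T']$, uniformly over pairs. So $|Z|/|Z(0)|$ is bounded below on $[0,T']$, and $q(T')>0$. Lemma 6 applies to the isolated test ball from time $T'$ with $\gamma_0=\kappa\varepsilon$, since its velocity diameter is $O(\eta)$.

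Thus $X(t,\cdot)$ is a smooth embedding of $S_0$ for every $t$. The pair $\rho=X_\#\rho_0$, $u=V\circ X^{-1}$ is the required solution. ∎

## 5. Proof of Theorem 4

Here no small mass is available to escape, so we must break a link. We first design a network that drives the same momentum through one link many times, in the manner of a switched-capacitor converter. We then realize the network by agents with the given kernel.

### 5.1. The network

Let $H$ be a large even integer, $o=2H^2$ and $B=3H^2+1$. The vertices are $0,\dots,B$ and two hubs $P,Q$. For $1\le k\le H$, call the vertices $q_k=(k-1)H$ and $p_k=kH-1$ *marked*. There are two kinds of edges:

- *links*: all $\{j,j+1\}$, together with $\{Q,o\}$ and $\{P,o+1\}$;
- *switches*: all $\{q_k,Q\}$ and $\{p_k,P\}$.

The link $\{o,o+1\}$ is the *bridge*. Put $\Gamma_-=\{Q,0,\dots,o\}$ and $\Gamma_+=\{P,o+1,\dots,B\}$.

**Proposition 8.** There are masses $M_a>0$ of sum $1$, a time $T\le H^2$, Lipschitz conductances $\alpha_e:[0,T]\to[0,1]$, and scalar solutions $u,w$ of

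$$
M_a\dot f_a=\sum_b\alpha_{ab}(t)(f_b-f_a)
$$

with the following properties.

(a) $|u_a|\le C/H$.

(b) Every link has conductance $1$, except that the bridge may have smaller conductance at times when $\int_0^t(u_{o+1}-u_o)>1$. At time $T$ the bridge and all switches have conductance $0$.

(c) $w_{q_k}-w_Q$, $w_{p_k}-w_P$ and $w_o-w_{o+1}$ are positive on $[0,T]$.

(d) At time $T$, $\min_{\Gamma_+}u>\max_{\Gamma_-}u$ and $\min_{\Gamma_-}w>\max_{\Gamma_+}w$.

*Proof.* Call $B$ and the marked vertices *slow*, and the others *fast*. At first give all links conductance $1$ and all fast vertices mass zero. The fast values are then the harmonic extension of the slow values.

In *mode $k$*, the two switches with index $k$ have conductance $1$ and the other switches have conductance $0$. Let $\mathcal E_k(f)$ be the Dirichlet energy of the harmonic extension in this mode. Let $\mathcal E=H^{-1}\sum_k\mathcal E_k$, with matrix $\mathcal L$. We first study the averaged system $M\dot f=-\mathcal Lf$ on the slow vertices.

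*Choice of the masses and of $w$.* Put the value $1$ on the marked vertices and $0$ at $B$. In mode $k$, let $i_1,i_2,i_3$ be the currents through $Q$, through $P$, and along the path from $p_H$ to $o$. They are positive and independent of $k$. Kirchhoff's laws give

$$
2i_1=(H^2+1)i_3,\qquad 2i_2=3i_1+i_3 .
$$

So the averaged current $\iota_a$ out of each marked vertex lies in $[i_1/H,3i_1/H]$.

Set $\iota=\sum\iota_a$, $M_a=\iota_a/(2\iota)\ge1/(12H)$ and $M_B=\frac12$. Then the function $w$ equal to $e^{-4\iota t}$ on the marked vertices and to $-e^{-4\iota t}$ at $B$ solves the averaged system.

For *any* switch conductances in $[0,1]$, the harmonic extension of this $w$ satisfies (c). Indeed, by the strong maximum principle, the values on $\{p_H+1,\dots,B-1,P,Q\}$ are strictly below the marked value. Applying it again on $\{p_H+1,\dots,o,Q\}$ gives $w_o>w_{o+1}$. By compactness, (c) survives small uniform perturbations of the slow values, uniformly in the switch conductances.

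*Choice of $u$.* Let $u_j(0)=j/H^2$ at the slow vertices, so that $0\le u\le4$ for all time. To estimate $\mathcal E_k(u(0))$, assign the value $u_{q_k}$ to $P,Q,o,o+1$ and interpolate linearly along the path. This gives $\mathcal E(u(0))\le C/H^2$.

Since $\frac d{dt}\mathcal E(u)=-2\sum M_a\dot u_a^2$, the difference $f=u(t)-u(0)$ satisfies

$$
\sum M_af_a^2\le Ct/H^2,\qquad\mathcal E(f)\le C/H^2 .
$$

List its values at the marked vertices in order as $f_1,\dots,f_{2H}$. Consecutive marked vertices are at most $H$ links apart. Therefore $\sum f_i^2\le Ct/H$ and $\sum(f_{i+1}-f_i)^2\le C/H$. It follows that

$$
\max f_i^2\le\frac1{2H}\sum f_i^2+2\Big(\sum f_i^2\Big)^{1/2}\Big(\sum(f_{i+1}-f_i)^2\Big)^{1/2}\le C\Big(\frac t{H^2}+\frac{\sqrt t}H\Big).
$$

Choose $T=c_1H^2$ with $c_1$ a small absolute constant. Then every slow value, including $u_B$, changes by at most $1/10$ on $[0,T]$.

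In mode $k$, consider the five edges of the route $p_k,P,o+1,o,Q,q_k$. Their currents differ only by the currents in the two long paths attached at $o$ and $o+1$, which are $O(H^{-2})$. Hence

$$
u_{o+1}-u_o=\tfrac15(u_{p_k}-u_{q_k})+O(H^{-2}).
$$

The vertices $p_k$ and $q_{k+1}$ are adjacent, so for large $H$,

$$
\sum_k(u_{p_k}-u_{q_k})\ge u_{p_H}-u_{q_1}-\sqrt{H\mathcal E(u)}\ge\tfrac12 .
$$

Thus the average of $u_{o+1}-u_o$ over the modes is at least $1/(20H)$ throughout $[0,T]$.

*Removing the averaging.* Cycle through the modes, spending equal times in each. As the period tends to zero, the slow values converge uniformly to the averaged solution, by the Lie product formula. The integral of $u_{o+1}-u_o$ converges to the integral of its mode average.

Fix a small period. Approximate the switch conductances in $L^1$ by Lipschitz ones vanishing at $T$. We can thus arrange that (c) holds, that the slow values of $u$ change by at most $1/5$, and that

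$$
\int_0^T(u_{o+1}-u_o)\,dt\ge\frac T{30H}.
$$

At time $T$ the switches are off. So $u$ and $w$ are affine along the path from $p_H$ to $B$, whose midpoint is $o$, and each hub has the value of its neighbour. We have $u_o>3/2$, while all marked values of $u$ are at most $6/5$. The marked values of $w$ are as nearly equal as we wish, and exceed $w_B$ by a fixed amount. This proves (d).

Multiply $u$ by $60H/T$. Then (a) holds, and the last integral is at least $2$.

*Positive masses.* Give each fast vertex a small mass $\varepsilon$, renormalize the total mass, and start from the same data. The deviation $z$ of the fast values from the harmonic extension satisfies $z(0)=0$ and

$$
\varepsilon\dot z=-A(t)z+O(\varepsilon),
$$

where $A(t)$ is symmetric and uniformly positive definite. The error is $O(\varepsilon)$ because the slow values and the conductances are Lipschitz in time, uniformly in $\varepsilon$.

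So $z=O(\varepsilon)$, and by Gronwall's inequality the whole solution converges uniformly as $\varepsilon\to0$. Fix $\varepsilon$ so that (c), (d) and $\int_0^T(u_{o+1}-u_o)>1$ hold. Finally, lower the bridge conductance to zero during a final time interval so short that these strict inequalities persist. ∎

### 5.2. Replacing time by relative position

A *bristle* is a vertical string of agents issuing from a point called its foot, with spacing in $[\ell/2,\ell]$. The foot is not part of the bristle.

Take two facing bristles of length $1-\ell/2$ whose feet are at vertical distance $2$. Their tips are $\ell$ apart. Let $\psi(Y)$ be the sum of $\phi$ over all pairs of agents, one from each bristle, after a horizontal shift by $Y\in\mathbb R^2$. Then $0\le\psi\le\psi_0:=\psi(0)$, $\psi_0\ge1$, and $\psi(Y)=0$ for $|Y|\ge1$.

For a small $\beta>0$, put $v_a=(u_a,\beta w_a)$ and $y_a=\int_0^tv_a$. Orient the edges, using the order in (c) for the bridge and the switches. For $e=(a,b)$ write $Y_e=y_a-y_b$. By (a), $|Y_{e,1}|\le L$ on $[0,T]$ for some $1\le L\le CH$.

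For the bridge and the switches, (c) says that $Y_{e,2}$ has positive derivative. Hence $\alpha_e(t)=f_e(Y_{e,2}(t))$ for a Lipschitz function $f_e$, which we extend by constants. For the other links put $f_e=1$.

Let $\chi$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[-L,L]\times[-1,1]$ and supported in $[-L-1,L+1]\times[-2,2]$. Define

$$
\Phi_e(Y)=\begin{cases}\chi(Y)f_e(Y_2)&\text{for a switch},\\ \max\{\chi(Y)f_e(Y_2),\ \psi(Y)/\psi_0\}&\text{for a link}.\end{cases}
$$

By (b), $\Phi_e(Y_e(t))=\alpha_e(t)$ on $[0,T]$ when $\beta$ is small. So our trajectory solves the autonomous system

$$
\dot y_a=v_a,\qquad M_a\dot v_a=\sum_{e=\{a,b\}}\Phi_e(Y_e)(v_b-v_a).\tag{14}
$$

After $T$, let $\Gamma_+$ and $\Gamma_-$ evolve independently. The maximum principle preserves (d). So $Y_{e,2}$ keeps increasing on every edge between the groups, and $Y_{e,1}<-1$ on the bridge. All these edges then have $\Phi_e=0$. The independent evolution is therefore the solution of (14).

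The gap in $u$ at time $T$ does not depend on $\beta$. Hence there is a time $T'$, independent of $\beta$, at which

$$
\min_{\Gamma_+}y_{a,1}>\max_{\Gamma_-}y_{a,1}+2L+4,\qquad\min_{\Gamma_+}v_{a,1}>\max_{\Gamma_-}v_{a,1}.\tag{15}
$$

Fix $\beta$ so small that $|v_{a,2}|\le1/H$ and $|y_{a,2}|\le\frac18$ on $[0,T']$.

### 5.3. Approximating the conductances

Let $\Psi_e=\psi_0\Phi_e-\psi$ for a link and $\Psi_e=\psi_0\Phi_e$ for a switch. These functions are nonnegative, Lipschitz, and supported in $[-L-1,L+1]\times[-2,2]$.

For $0<\delta<\ell/2$, set

$$
b(Y)=\phi\Big(\sqrt{(1-\delta)^2+|Y|^2}\Big),\qquad A=b(0),\qquad I=\int_{\mathbb R^2}b,\qquad\tau^2=I/\sqrt A .
$$

The function $b$ is supported in $|Y|\le\sqrt{2\delta}$, and $A\to0$ as $\delta\to0$. Its superlevel sets are discs of radii $r(z)$, $0<z<A$, and $\int_0^Ar(z)\,dz\le\sqrt{AI/\pi}$.

A disc of radius $r$ contains $\pi r^2/\tau^2+O(r/\tau+1)$ points of $\tau\mathbb Z^2$. Integrating over $z$ gives, uniformly in $Y$,

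$$
\sum_{\xi\in\tau\mathbb Z^2}b(Y-\xi)=\sqrt A+O(A^{3/4}).
$$

With the integers $N_{e,\xi}=\lfloor\Psi_e(\xi)/\sqrt A\rfloor$, it follows that

$$
\sum_\xi N_{e,\xi}\,b(Y-\xi)\longrightarrow\Psi_e(Y)\quad\text{uniformly as }\delta\to0 .
$$

Replace each $\Psi_e$ by this sum, and call the resulting conductances $\tilde\Phi_e$. Since the $\Phi_e$ are Lipschitz, Gronwall's inequality shows that (15) persists for small $\delta$. Fix such a $\delta$.

### 5.4. Realization by agents

We work in $\mathbb R^3\subset\mathbb R^d$. Each vertex becomes a *body*, consisting of a horizontal plate with bristles.

- The plate of vertex $j$ is $[-L-1,L+1]\times[40j,40j+60]$. It lies at height $2$ for even $j$ and at height $4$ for odd $j$.
- The plates of $Q$ and $P$ are $[-L-1,L+1]\times[0,40B+60]$, at heights $0$ and $6$ respectively.

Since $q_k,o$ are even and $p_k,o+1$ are odd, every edge joins plates at vertical distance $2$. Let $e=(a,b)$ be the edge $\{j,j+1\}$ or an edge joining $j$ to a hub. Attach the following bristles, each pointing toward the other plate of $e$.

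- If $e$ is a link, each of the two plates gets a bristle of length $1-\ell/2$ at $(0,40j+45)$.
- Plate $a$ gets a bristle of length $(1+\delta)/2$ at $(0,40j+55)$.
- For each $\xi$ with $N_{e,\xi}\ge1$, plate $b$ gets a bristle of length $(1+\delta)/2$ at $(0,40j+55)+\xi$. Its tip has mass $N_{e,\xi}\,m$.

All other bristle agents have mass $m$. Each plate is represented by finitely many *heavy* agents: a grid of mesh at most $\ell/2$, together with all its feet. They share the remaining mass equally, so that body $a$ has total mass $M_a$.

The positions do not depend on $m$, and the heavy masses have positive limits as $m\to0$. So all masses are at least $m$ when $m$ is small. Give every agent of body $a$ the initial velocity $(v_a(0),0)$, and put

$$
\kappa=\frac1{\psi_0m^2}.
$$

The initial graph at scale $\ell$ has diameter at most $C(L+B)\le C_1H^2$. Indeed, any plate is crossed in $O(L+B)$ steps, and the link bristles of consecutive path edges are $O(1)$ steps apart. Take $H$ to be the largest even integer with $C_1H^2\le n$. Then (H) holds. Since $U(0)\le C/H$, we have $\kappa\ge c\sqrt n\,U(0)/m^2$.

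It remains to let $m\to0$. Constants may now depend on everything except $m$.

Heights never change, and by the maximum principle the $x_2$-displacements are at most $\frac18$ on $[0,T']$. Hence different bodies interact only through facing bristles of the same type and the same edge. For bristles of length $(1+\delta)/2$ only the tips interact, since $\delta<\ell/2$. If the bodies were rigid translates, the conductance $\kappa\sum m_im_j\phi$ across $e$ would be exactly $\tilde\Phi_e(Y_e)$.

We claim that the bodies are rigid up to $O(m)$. Suppose that their shapes have so far changed by less than a small fixed amount. Then:

- the heavy agents of each plate form a connected graph with interaction rates at least $c\kappa$;
- each bristle agent is coupled to its foot at rate at least $c\kappa$, because $\phi>0$ on $[0,1)$;
- the bristle agents together exert an acceleration $O(\kappa m)$ on any agent.

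The velocity variance $S$ of a plate therefore satisfies $S'\le-c\kappa S+C\kappa m\sqrt S$, with $S(0)=0$. Thus $\sqrt S=O(m)$.

The mean velocity of the plate has derivative $O(\kappa m)$. So the deviation $z$ of a bristle agent's velocity from this mean satisfies $|z|'\le-c\kappa|z|+C\kappa m$, and is also $O(m)$. The shapes consequently change by only $O(m)$ on $[0,T']$. A continuity argument proves the claim.

Sum the momentum equations over each body. Internal forces cancel, and the displacements of the centres of mass solve (14), with conductances $\tilde\Phi_e$, up to an error $O(m)$. By Gronwall's inequality, (15) holds for small $m$. Each body has length $2L+2+O(m)$ in the direction $e_1$, so the configuration at $T'$ is split. Hence $\inf W>0$.

Finally, let $m=1/N$. Change the heavy masses by $O(m)$ so that they are multiples of $m$ and the total mass is still $1$. The argument is unaffected. Replacing each agent by coinciding agents of mass $1/N$ gives the last assertion of Theorem 4. ∎
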